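\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\m}{\mathfrak m}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{On classification of Darboux polynomials for full Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all Darboux polynomials of the full symmetric Toda lattice and of the full Kostant-Toda lattice, and of their banded reductions, for every complex simple Lie algebra. They are the restrictions of Borel semi-invariants, apart from two explicit irreducible polynomials in the symmetric lattice of type $C$. For the full lattices this gives all cofactors, the number of Darboux polynomials and a degree bound. We also prove that the Kahan-Hirota-Kimura discretization of a full lattice of rank at least two has too few rational integrals to be Liouville integrable.
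\end{abstract}

\section{Introduction}

A structure-preserving integrator is designed around the invariants of a differential equation, so these invariants have to be known first. For a polynomial vector field, the invariant algebraic hypersurfaces, rational first integrals and rational invariant volume forms are all built from Darboux polynomials. The method of undetermined coefficients finds such polynomials degree by degree, but it cannot certify that the search is over.

Tsiganov \cite{ts} applied this method to the full symmetric Toda lattice for matrices of size up to $N=20$, and to full Kostant-Toda lattices of small rank, with $so(5)$ treated in detail. In the symmetric case the cofactors were assumed to depend only on the diagonal of the Lax matrix. The search was stopped once the divergence became a sum of the cofactors found. That paper leaves the assumption unproved, and it asks about the Darboux invariants of the Kahan-Hirota-Kimura discretization.

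Several families of semi-invariants are known: the chopping minors \cite{dlnt,efs}, the minors of powers of the Lax matrix \cite{cs}, and matrix coefficients of representations \cite{css,cst}. The closest result to ours is due to Gekhtman and Shapiro \cite[Theorem 5.1]{gs}. They showed that the first integrals on a generic coadjoint orbit are generated by restrictions of Borel-invariant functions; see also \cite{rs}. These works construct invariants or count the independent ones. To our knowledge none of them determines the invariant hypersurfaces, which requires control of the flow along every divisor and not only at a generic point.

In this note we give the complete classification (Theorem \ref{main}). It proves the assumption on cofactors for $N\geq3$ and shows that it fails, over $\C$, exactly in type $C$. It also shows that the lists in \cite{ts} are incomplete for every $N\geq3$ and for $so(5)$, and it replaces the stopping rule by an exact count. The discretization is treated in Theorem \ref{kahan}.

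\section{Darboux polynomials and Borel semi-invariants}

A Darboux polynomial of a polynomial vector field $X$ is a nonzero polynomial $P$ over $\C$ such that
\[
\partial P=cP,\qquad \partial=\sum X_i\frac{\partial}{\partial x_i},
\]
for some polynomial $c$, called the cofactor. Its zero set is invariant under the flow. Products and factors of Darboux polynomials are again Darboux polynomials.

Let $\g=\n_-\oplus\h\oplus\n_+$ be a complex simple Lie algebra of rank $r$, and write $x=x_-+x_0+x_+$ accordingly. Let $G$ be the adjoint group, with subgroups $T$, $U_\pm$ and $B_\pm=TU_\pm$. We denote the simple roots by $\alpha_1,\dots,\alpha_r$, the Weyl group by $W$ and half the sum of the positive roots by $\rho$. The root lattice $Q$ is the character group of $T$ and of $B_+$. Fix a Chevalley basis $e_\alpha$, with coroots $h_\alpha$, and put $e=\sum e_{\alpha_i}$. Transposition is the anti-automorphism of $\g$ and $G$ that fixes $\h$ and satisfies $e_\alpha^\top=e_{-\alpha}$. Put $\mathfrak p=\{x:x^\top=x\}$.

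Let $H\subset\g$ be any $B_+$-stable subspace containing $\bb_+$ and all $e_{-\alpha_i}$. The phase space $Y$ and the Lax equation $\dot L=[B,L]$ are given by
\[
\begin{array}{llll}
\text{symmetric:}& Y=H\cap\mathfrak p,& B=L_+-L_-,& \beta(L)=L_0+2L_+,\\[2pt]
\text{Kostant-Toda:}& Y=H\cap(e+\bb_-),& B=L_0+L_+,& \beta(L)=L_0+L_+.
\end{array}
\]
In both cases
\begin{equation}\label{lax}
X(L)=[\beta(L),L],\qquad \beta(L)\in\bb_+,\qquad \dim Y=\dim H-\dim\n_+ .
\end{equation}
The choice $H=\g$ gives the full lattices. The smallest $H$ gives the tridiagonal ones, and the remaining choices give banded lattices.

For $\mu\in Q$ the semi-invariants of weight $\mu$ form the space
\[
\cS_\mu=\{F\in\C[H]:\ F(\Ad_bx)=b^{-\mu}F(x)\ \text{ for all } b\in B_+\},
\]
and $\cS=\bigoplus_\mu\cS_\mu=\C[H]^{U_+}$. Since $B_+$ is connected, every factor of a semi-invariant is a semi-invariant.

Type $C_r$ will always include $C_1=A_1$ and $C_2=B_2$. In this type an element of $\mathfrak p$ is a matrix
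\begin{equation}\label{typeC}
L=\begin{pmatrix}A&S\\ S&-A\end{pmatrix},\qquad\text{and we put}\qquad \Delta_\pm=\det(A\pm iS).
\end{equation}
Here $A$ and $S$ are symmetric $r\times r$ matrices.

\begin{theorem}\label{main}
Restriction to $Y$ is injective on $\cS$. It sends the nonzero elements of $\cS_\mu$ to Darboux polynomials with cofactor $-\mu(L_0)$.
\begin{enumerate}
\item[(a)] The Kostant-Toda lattice of any type, and the symmetric lattice of any type other than $C_r$, have no other Darboux polynomials. Their Darboux polynomials therefore span an algebra isomorphic to $\C[H]^{U_+}$.
\item[(b)] The Darboux polynomials of the symmetric lattice of type $C_r$ are exactly $\Delta_+^kF|_Y$ and $\Delta_-^kF|_Y$, where $k\geq0$, $\mu\in Q$ and $0\neq F\in\cS_\mu$. Their cofactors are $-\mu(L_0)\mp2ik\tr S$.
\end{enumerate}
\end{theorem}

The common part of the proof is given in Sections 2.2 and 2.3. It is completed for the two lattices in Sections 3 and 4.

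\subsection{Computation of the Darboux polynomials}

Let $H=\g$. Then $\cS_\mu$ is the space of highest weight vectors of weight $\mu$ in $\C[\g]$. By Kostant \cite{k63}, it is nonzero exactly when $\mu\in Q$ is dominant. It is then a free module over $\C[\g]^G$, of rank equal to the multiplicity of the zero weight in the irreducible module $V_\mu$. By Hesselink \cite{hes}, the generating function for the degrees of a homogeneous basis is
\begin{equation}\label{hess}
m_\mu(q)=\sum_{w\in W}\det(w)\,\mathcal P_q\bigl(w(\mu+\rho)-\rho\bigr),\qquad
\sum_\gamma\mathcal P_q(\gamma)e^\gamma=\prod_{\alpha>0}\frac1{1-qe^\alpha}.
\end{equation}
The term $w=1$ has degree equal to the height $\hgt\mu$, and the other terms have smaller degree. The algebra $\C[\g]^{U_+}$ is finitely generated \cite{gr}. Theorem \ref{main} now gives the following.

\begin{corollary}\label{count}
For the full lattices, the cofactors that depend only on $L_0$ are exactly $-\mu(L_0)$ with $\mu\in Q$ dominant. The solutions of $\partial P=-\mu(L_0)P$ form a free module of rank $m_\mu(1)$ over the spectral invariants, with a basis of degree at most $\hgt\mu$. For the symmetric lattice this bound is attained, and the number of linearly independent homogeneous solutions of degree $d$ is the coefficient of $q^d$ in
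\[
m_\mu(q)\prod_{i=1}^r(1-q^{d_i})^{-1},
\]
where $d_i$ are the degrees of the basic invariants of $\g$. For each full lattice the algebra spanned by all Darboux polynomials is finitely generated.
\end{corollary}

So the cofactors are known in advance, and no bilinear equations are needed. For each cofactor one solves linear equations up to degree $\hgt\mu$.

\begin{corollary}\label{rat}
For every $H$, the field of rational first integrals is the restriction of $\C(H)^{B_+}$. Its transcendence degree is $\dim Y-r$.
\end{corollary}

\begin{proof}
A rational first integral is a ratio of two Darboux polynomials with the same cofactor. By Theorem \ref{main} it is a ratio of two elements of one $\cS_\mu$, since in case (b) the powers of $\Delta_\pm$ cancel. These ratios form the field $\C(H)^{B_+}$. The centralizer of $e^\top\in H$ in $\g$ lies in $\n_-$, so the generic stabilizer of $B_+$ on $H$ is finite. By Rosenlicht's theorem the transcendence degree is $\dim H-\dim B_+=\dim Y-r$.
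\end{proof}

For $H=\g$ this number agrees with \cite{gs,cs}.

\subsection{Action of the Borel subgroup}

An element $x\in\g$ is regular if its centralizer $\g_x$ has dimension $r$. We use two facts due to Kostant \cite{k63,k78}.
\begin{itemize}
\item[(K1)] If $x$ is regular, its centralizer $C_x$ in $G$ is connected and abelian, and $\g_x$ is spanned by the gradients at $x$ of the invariant polynomials.
\item[(K2)] All elements of $e+\bb_-$ are regular, $U_-$ acts freely on $e+\bb_-$, and two of its elements that are $G$-conjugate are $U_-$-conjugate.
\end{itemize}
Invariant polynomials are determined by their values on $\h$, so they are unchanged by transposition. Hence (K1) shows that $\g_L\subset\mathfrak p$ for regular $L\in\mathfrak p$, and that $g^\top=g$ for all $g\in C_L$.

Let $Y^\circ$ be the set of regular elements of $Y$, and put
\[
\psi:B_+\times Y\to H,\qquad \psi(b,L)=\Ad_bL .
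\]

\begin{lemma}\label{easy}
The first two assertions of Theorem \ref{main} hold.
\end{lemma}

\begin{proof}
The diagonal part of $\beta(L)$ is $L_0$, so (\ref{lax}) gives $\partial F=-\mu(L_0)F$ for $F\in\cS_\mu$. Take a regular $\Lambda\in\h$, and let $L=\Lambda$ or $L=e+\Lambda$ according to the lattice. Then $[\n_+,L]=\n_+$ is a complement to $T_LY$ in $H$. So $\Ad_{U_+}Y$ is dense in $H$, and a $U_+$-invariant that vanishes on $Y$ is zero.
\end{proof}

\begin{lemma}\label{smooth}
The set $Y\setminus Y^\circ$ has codimension at least two. On $B_+\times Y^\circ$ the map $\psi$ is smooth of relative dimension $r$.
\end{lemma}

\begin{proof}
In the Kostant-Toda case $Y^\circ=Y$. In the symmetric case $Y\setminus Y^\circ$ is a closed cone. Suppose that it contains a hypersurface $P=0$, with $P$ homogeneous. Consider the tridiagonal elements $\Lambda+\sum\eta_i(e_{\alpha_i}+e_{-\alpha_i})$. If all $\eta_i\neq0$, such an element is $T$-conjugate into $e+\bb_-$ and hence regular. So the restriction of $P$ to the tridiagonal subspace is a nonconstant monomial in the $\eta_i$. Then $P$ vanishes on $\h$, which is impossible because $\h$ contains regular elements.

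For smoothness, let $V=\bb_-$ or $V=\mathfrak p$ according to the lattice, and let $\mathfrak k=V^\perp$ for the Killing form. Thus $\mathfrak k$ is $\n_-$ or the space of antisymmetric elements. We have $\g=\bb_+\oplus\mathfrak k$ and $[\mathfrak k,L]\subset V$. For $L\in Y^\circ$, (K2) or (K1) gives $\g_L\cap\mathfrak k=0$. Taking orthogonal complements, we get
\[
\g=[\g,L]+V=[\bb_+,L]+V .
\]
Since $[\bb_+,L]\subset H$, it follows that $H=[\bb_+,L]+T_LY$. So $\psi$ is a submersion at $(1,L)$, and by equivariance at every $(b,L)$. The relative dimension follows from (\ref{lax}).
\end{proof}

For $L\in Y^\circ$ we identify the fibre $\psi^{-1}(L)$ with
\[
\Gamma_L=\{b\in B_+:\ \Ad_b^{-1}L\in Y\}.
\]
The flow moves along these fibres by the classical factorization method \cite{k79,sym}. For any $L\in Y$ and small $t$, write
\begin{equation}\label{fact}
e^{-2tL}=b(t)b(t)^\top\qquad\text{or}\qquad e^{-tL}=b(t)u(t)
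\end{equation}
in the symmetric and Kostant-Toda cases respectively. Here $b(t)\in B_+$, $u(t)\in U_-$ and $b(0)=1$. Put $L(t)=\Ad_{b(t)}^{-1}L$. Differentiating (\ref{fact}) gives $b^{-1}\dot b=-\beta(L(t))$, so $L(t)$ is the solution with initial value $L$.

Let $M=\{m\in T:m^2=1\}$. In the symmetric case $M$ acts on $Y$ by conjugation and on $\Gamma_L$ by right multiplication.

\begin{lemma}\label{fibre}
Let $L\in Y^\circ$.
\begin{enumerate}
\item[(i)] In the Kostant-Toda case $\Gamma_L$ is irreducible.
\item[(ii)] In the symmetric case $M$ permutes the irreducible components of $\Gamma_L$ transitively. If $L$ is semisimple, then $\Gamma_L$ is irreducible.
\item[(iii)] If $L$ is semisimple and $\{e^{tL}\}$ is Zariski dense in $C_L$, then the germ $b(t)$ is Zariski dense in $\Gamma_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (K2), $b\in\Gamma_L$ if and only if $\Ad_b^{-1}L=\Ad_uL$ for some $u\in U_-$, that is, $bu\in C_L$. So $\Gamma_L$ is the image of $C_L\cap B_+U_-$ under $bu\mapsto b$. This set is open in $C_L$, and it is irreducible by (K1).

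(ii) The element $\Ad_b^{-1}L$ is symmetric if and only if $bb^\top\in C_L$. Every $g$ in $C_L\cap U_+TU_-$ is symmetric, so its Gauss decomposition has the form $g=u\,d(g)\,u^\top$ with $u\in U_+$ and $d(g)\in T$. The solutions of $bb^\top=g$ are $b=u\theta$, where $\theta\in T$ and $\theta^2=d(g)$. Thus $\Gamma_L$ is an unramified Galois covering, with group $M$, of an irreducible open subset of $C_L$. This proves the first claim.

By Kummer theory the covering is irreducible unless $d(g)^{-\mu}$ is a square in $\C(C_L)$ for some $\mu\in Q\setminus2Q$. Adding a multiple of $4\rho$, we may take $\mu$ dominant.

Suppose that $L=\Ad_k\Lambda$ with $k\in G$ and $\Lambda\in\h$. From $L^\top=L$ we get $k^\top k\in T$, and hence $C_L=\{k\theta k^\top:\theta\in T\}$. Take the irreducible $G$-module with lowest weight $-\mu$, a lowest weight vector $v$, and the nondegenerate symmetric form with $(gx,y)=(x,g^\top y)$ and $(v,v)=1$. Distinct weight spaces are orthogonal for this form. Decompose $k^\top v=\sum y_\nu$ into weight vectors. For $g=k\theta k^\top$ we obtain
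\[
d(g)^{-\mu}=(v,gv)=\sum_\nu(y_\nu,y_\nu)\,\theta^\nu .
\]
By the Bruhat decomposition $k^\top\in U_-wB_-$ for some $w\in W$. So $y_{-w\mu}\neq0$, and all other weights that occur are lower than $-w\mu$. The weight space of $-w\mu$ is one-dimensional, so $(y_{-w\mu},y_{-w\mu})\neq0$.

Order $Q$ totally, compatibly with addition and with the positive roots. The Laurent polynomial above then has leading exponent $-w\mu$. If it is a square in $\C(T)$, it is the square of a Laurent polynomial, and so $w\mu\in2Q$. This contradicts $\mu\notin2Q$.

(iii) The germ of $e^{tL}$ is also Zariski dense in $C_L$. In the Kostant-Toda case we apply the surjection from (i). In the symmetric case the closure of the germ $b(t)$ has dimension at least $r$, and $\Gamma_L$ is irreducible of dimension $r$.
\end{proof}

\subsection{Invariant hypersurfaces}

\begin{proposition}\label{divides}
Every irreducible Darboux polynomial $P$ divides $F|_Y$ for some irreducible semi-invariant $F$.
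\end{proposition}

\begin{proof}
Let $Z\subset Y$ be the hypersurface $P=0$. If a nonzero $I\in\C[\g]^G$ vanishes on $Z$, we take for $F$ a suitable irreducible factor of $I|_H\in\cS_0$.

Suppose that no such $I$ exists. For $0\neq\gamma\in Q$ let $I_\gamma$ be the invariant whose restriction to $\h$ is $\prod_{w\in W}w\gamma$. Let $Z'\subset Z$ be the set where no $I_\gamma$ vanishes. It is the complement of countably many proper closed subsets, so it is Zariski dense in $Z$.

Each $L\in Z'$ is regular and semisimple, and no nontrivial character of the torus $C_L$ is trivial on $\{e^{tL}\}$. So Lemma \ref{fibre}(iii) applies. Since $P(L(t))=0$, the whole fibre $\psi^{-1}(L)$ lies in $B_+\times Z$.

Thus the restriction of $\psi$ to $B_+\times Z$ has $r$-dimensional fibres through all points of the dense set $B_+\times Z'$. The closure of its image therefore has dimension
\[
\dim B_++\dim Z-r=\dim H-1 .
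\]
This closure is an irreducible $B_+$-stable hypersurface in $H$ that contains $Z$. Its equation is the required $F$.
\end{proof}

\begin{proposition}\label{irred}
Let $F$ be an irreducible semi-invariant. Then $F|_Y=P_1\cdots P_\ell$, where $\ell\geq1$ and the $P_j$ are irreducible and pairwise non-proportional. In the Kostant-Toda case $\ell=1$. In the symmetric case $M$ permutes the hypersurfaces $Z_j=\{P_j=0\}$ transitively, and $\ell=1$ if $F$ vanishes at some regular semisimple element of $H$.
\end{proposition}

\begin{proof}
By Lemma \ref{easy}, $F|_Y$ is not constant. Let $D=\{F=0\}\subset H$. We have $F(\psi(b,L))=b^{-\mu}F(L)$. The preimage of a reduced hypersurface under a smooth map is reduced, and every hypersurface in $Y$ meets $Y^\circ$. So Lemma \ref{smooth} shows that $F|_Y$ has no repeated factor.

Let $Z_j^\circ$ be the set of points of $Z_j\cap Y^\circ$ that lie on no other $Z_i$. Smooth maps are open, so each $\psi(B_+\times Z_j^\circ)$ is a nonempty open $B_+$-stable subset of $D$. Since $D$ is irreducible, these sets have a common point $L$, which we may take in $Z_1^\circ$. If $D$ contains a regular semisimple element, we may also take $L$ semisimple.

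Every irreducible component of $\psi^{-1}(L)$ lies in some $B_+\times Z_j$. For each $j$, some component meets $B_+\times Z_j^\circ$, and that component lies in no $B_+\times Z_i$ with $i\neq j$. Hence $\ell=1$ if the fibre is irreducible. In the symmetric case $M$ acts on the fibre by $(b,L')\mapsto(bm,\Ad_mL')$, so transitivity on its components gives transitivity on the $Z_j$. It remains to apply Lemma \ref{fibre}.
\end{proof}

\section{Full symmetric Toda system}

In this section $Y=H\cap\mathfrak p$. The only irreducible semi-invariants not settled by Proposition \ref{irred} are the factors of the discriminant.

\subsection{The discriminant}

Let $O$ be the set of all roots of one length. Let $\delta_O\in\C[\g]^G$ be the invariant whose restriction to $\h$ is $\prod_{\alpha\in O,\,\alpha>0}\alpha^2$. An element of $\g$ is regular semisimple exactly when no $\delta_O$ vanishes on it. The restriction $\delta_O|_\h$ is irreducible in $\C[\h]^W$, because a $W$-invariant that vanishes on one of its walls vanishes to second order on all of them.

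\begin{proposition}\label{disc}
The polynomial $\delta_O|_H$ is irreducible. So is $\delta_O|_Y$, unless $\g$ has type $C_r$ and $O$ consists of the long roots. In that case $\delta_O|_Y$ has at most two irreducible factors.
\end{proposition}

\begin{proof}
\emph{Step 1.} An irreducible factor $F$ of $\delta_O|_H$ is a homogeneous semi-invariant with $F|_\h\neq0$, so its weight is zero. Its restriction to the Levi subalgebra $\h+\C e_{\alpha_i}+\C e_{-\alpha_i}\subset H$ is invariant under a Borel subgroup of the Levi group, and hence under the Levi group itself. So $F|_\h$ is $W$-invariant. By irreducibility of $\delta_O|_\h$, the degrees of $F$ and $\delta_O$ are equal. This proves the first claim.

Write $\delta_O|_Y=P_1\cdots P_\ell$ as in Proposition \ref{irred}. The group $M$ is abelian and transitive on the $Z_j$, so they all have the same stabilizer $M'$, and $\ell=[M:M']$. For a simple root $\alpha$ let $Y_\alpha\subset Y$ be the subspace of elements
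\[
L=z+\xi h_\alpha+\eta(e_\alpha+e_{-\alpha}),\qquad z\in\h,\quad\alpha(z)=0 .
\]

\emph{Step 2.} Choose a simple root $\alpha\in O$. A generic element of $Y_\alpha$ is conjugate to $z+\sigma h_\alpha$, where $\sigma^2=\xi^2+\eta^2$. Hence
\[
\delta_O|_{Y_\alpha}=(\xi^2+\eta^2)\,f(z,\xi^2+\eta^2),\qquad f(z,0)\not\equiv0 .
\]
So exactly one $P_j|_{Y_\alpha}$ is divisible by $\xi+i\eta$. The subgroup $M_\alpha=\{m\in M:m^\alpha=1\}$ has index two and fixes $Y_\alpha$ pointwise. It therefore stabilizes this $Z_j$. Thus $M_\alpha\subset M'$ and $\ell\leq2$.

\emph{Step 3.} We show by monodromy that $m_i=\alpha_i^\vee(-1)$ lies in $M'$ for every $i$. The restriction of $P_1$ to $Y_{\alpha_i}$ is homogeneous of positive degree and is not identically zero on $\h$. So it has a zero $L^*$ with $\eta\neq0$.

Let $\omega_j$ be the fundamental weights. Let $v_j$ be a lowest weight vector, with $(v_j,v_j)=1$, of the irreducible $\g$-module of lowest weight $-\omega_j$. Put
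\[
\tau_j(t,L)=(v_j,e^{-2tL}v_j).
\]
The factorization (\ref{fact}) continues along every complex path in $t$ on which no $\tau_j$ vanishes. The diagonal part of $b(t)$ is $\prod_j\alpha_j^\vee(\tau_j^{-1/2})$, and its unipotent part is single-valued.

At $L=L^*$ we have $\tau_j=e^{2t\omega_j(z)}$ for $j\neq i$, and
\[
\tau_i=e^{2t\omega_i(z)}\Bigl(\cosh2\sigma t+\frac{\xi}{\sigma}\sinh2\sigma t\Bigr),
\]
where the bracket means $1+2\xi t$ if $\sigma=0$. Since $\eta\neq0$, we have $\xi\neq\pm\sigma$, so $\tau_i$ has a simple zero.

Choose a loop based at $t=0$ that encircles this zero once and no other. For all $L$ near $L^*$, the winding number of $\tau_i$ along the loop is one, and that of the other $\tau_j$ is zero. So the solution that starts at $L$ arrives at $\Ad_{m_i}L$. The hypersurface $Z_1$ is invariant under the flow, because $P_1$ is a factor of a Darboux polynomial. Therefore $m_i$ maps a neighbourhood of $L^*$ in $Z_1$ into $Z_1$. As $Z_1$ is irreducible, $m_i\in M'$.

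\emph{Step 4.} If $\ell=2$, then $M'=M_\alpha$. By Step 3, $(-1)^{\langle\alpha,\alpha_i^\vee\rangle}=m_i^\alpha=1$ for all $i$. So every neighbour of $\alpha$ in the Dynkin diagram is a shorter root joined to it by a double edge. This happens only for the long simple root of $C_r$, $r\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for the symmetric lattice]
Outside type $C_r$, Propositions \ref{irred} and \ref{disc} show that $F|_Y$ is irreducible for every irreducible semi-invariant $F$. By Proposition \ref{divides}, every irreducible Darboux polynomial is such a restriction. Taking products gives (a).

In type $C_r$ the only exception is $\delta_O$ for the long roots. It is proportional to
\[
\det L=(-1)^r\Delta_+\Delta_- .
\]
By Proposition \ref{disc}, $\Delta_+$ and $\Delta_-$ are its irreducible factors on $Y$. Any Darboux polynomial is thus a product of restricted semi-invariants and powers of $\Delta_\pm$, and the powers of $\Delta_+\Delta_-$ can be absorbed into the semi-invariant.

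It remains to find the cofactors. Let $\Omega$ be the strictly upper triangular part of $A$ minus its transpose. In the notation (\ref{typeC}),
\[
B=\begin{pmatrix}\Omega&S\\-S&\Omega\end{pmatrix},\qquad
\dot A=[\Omega,A]+2S^2,\qquad \dot S=[\Omega,S]-SA-AS .
\]
For $R=A\pm iS$ this gives $\dot R=[\Omega,R]\mp i(SR+RS)$. Hence $\partial\Delta_\pm=\mp2i(\tr S)\Delta_\pm$, which proves (b).
\end{proof}

A real Darboux polynomial has a real cofactor. So over $\mathbb R$ only $k=0$ occurs in (b), and there are no exceptions.

\subsection{Comparison with known results}

In \cite{ts}, $L=(x_{j,k})$ is a symmetric $N\times N$ matrix with arbitrary trace, so there are $n=N(N+1)/2$ variables. The vector field does not involve the trace. Expanding $\partial P=cP$ in powers of $\tr L$ shows that $c$ does not involve it either. Each nonzero coefficient of $P$ is then a Darboux polynomial on traceless matrices with cofactor $c$. For $N\geq3$, Corollary \ref{count} therefore gives the complete list of cofactors:
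\begin{equation}\label{cof}
c=-\sum_{k=1}^N\mu_kx_{k,k},\qquad \mu_k\in\mathbb Z,\quad \mu_1\geq\dots\geq\mu_N,\quad\sum_k\mu_k=0 .
\end{equation}
Tange \cite{tan} has given explicit finite spanning sets for all modules $\cS_\mu$ of $\mathfrak{gl}_N$. By Theorem \ref{main}, their restrictions span all Darboux polynomials.

The corner minors of $L^j$ found in \cite{cs,ts} have weights $\mu=(1^m,0^{N-2m},(-1)^m)$. Their products only reach weights with $\mu_k=-\mu_{N+1-k}$. All other cofactors (\ref{cof}) are missed by the stopping rule based on the divergence.

The divergence is the cofactor with $\mu=2\rho$. So the polynomials $P$ for which $P^{-1}dx$ is an invariant volume form are exactly the nonzero elements of $\cS_{2\rho}[\tr L]$.

By Corollary \ref{rat}, there are exactly $n-N+1$ independent rational first integrals. The Euler-Jacobi argument in \cite{ts} uses $n-2$ integrals, and for $N\geq4$ this many rational ones do not exist.

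\subsection{Examples}

Let $\mathbf e_1$ be the first basis vector of $\C^N$, and consider the classical Krylov determinant
\[
K(L)=\det(\mathbf e_1,L\mathbf e_1,\dots,L^{N-1}\mathbf e_1).
\]
Its nonvanishing is the cyclicity condition used in \cite{lan}. For upper triangular $b$ we have $K(bLb^{-1})=b_{11}^{-N}\det(b)\,K(L)$. So $K$ has weight $\mu=(N-1,-1,\dots,-1)$, and
\[
\partial K=(\tr L-Nx_{1,1})K .
\]
Here $V_\mu=S^N\C^N$, so $m_\mu(1)=1$. Also $\deg K=N(N-1)/2=\hgt\mu$, so $K$ generates $\cS_\mu$. Since $\mu$ is not a sum of two nonzero dominant elements of $Q$, the polynomial $K$ is irreducible. For every $N\geq3$ its cofactor is not a combination of the cofactors in \cite{ts}. At $N=3$,
\[
K=x_{2,3}(x_{1,2}^2-x_{1,3}^2)+x_{1,2}x_{1,3}(x_{3,3}-x_{2,2}),\qquad c=x_{2,2}+x_{3,3}-2x_{1,1}.
\]

At $N=2$ we are in type $C_1$. The polynomials $x_{1,1}-x_{2,2}\pm2ix_{1,2}$ are Darboux polynomials with the off-diagonal cofactors $\mp2ix_{1,2}$.

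\section{Full Kostant-Toda lattice}

For $Y=H\cap(e+\bb_-)$ all fibres of $\psi$ are irreducible, so the discriminant needs no separate treatment.

\begin{proof}[Proof of Theorem \ref{main} for the Kostant-Toda lattice]
By Proposition \ref{divides}, an irreducible Darboux polynomial divides $F|_Y$ for some irreducible semi-invariant $F$. By Proposition \ref{irred}, it is proportional to $F|_Y$. Taking products gives (a).
\end{proof}

\subsection{Example}

In the coordinates of \cite{ts}, the lattice on $so(5)$ is
\begin{gather*}
\dot a_1=b_1,\qquad \dot a_2=b_2,\qquad \dot b_1=(a_2-2a_1)b_1-c_1,\\
\dot b_2=2(a_1-a_2)b_2+2c_1,\qquad \dot c_1=2d_1-a_2c_1,\qquad \dot d_1=-2a_1d_1 .
\end{gather*}
By Corollary \ref{count}, the cofactors are $-2ka_1-la_2$ with integers $k,l\geq0$. The six polynomials listed in \cite{ts} are two with cofactor $0$, two with cofactor $-2a_1$, and
\[
P_2=d_1+\tfrac12\bigl((2a_1-a_2)c_1-b_1b_2\bigr),\qquad P_3=b_2d_1-\tfrac12c_1^2,
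\]
with cofactors $-a_2$ and $-2a_2$.

The cofactor $-2a_1-a_2$ corresponds to the $35$-dimensional representation, whose zero weight has multiplicity three. Products of the listed polynomials give a module of rank only two, so a generator is missing. To exhibit a new polynomial, put
\[
f_1=a_2b_1-c_1,\qquad f_2=2(a_1-a_2)d_1-b_1c_1 .
\]
Direct differentiation gives $\partial f_1=(a_2-2a_1)f_1-2P_2$ and $\partial f_2=-2a_1f_2-2P_3$. Therefore
\[
P_4=P_3f_1-P_2f_2\qquad\text{satisfies}\qquad\partial P_4=-(2a_1+a_2)P_4 .
\]
Every product of the listed polynomials with this cofactor is divisible by $P_2$, and $P_4$ is not. Since $\cS$ is graded by weights, $P_4$ lies outside the algebra that they generate.

\section{Kahan-Hirota-Kimura discretization}

For either lattice and any $H$, the Kahan-Hirota-Kimura map with step $2\varepsilon\neq0$ is
\[
\Phi(L)=L+2\varepsilon\bigl(1-\varepsilon X'(L)\bigr)^{-1}X(L),
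\]
where $X'$ is the Jacobian matrix. A discrete Darboux polynomial \cite{cel} is a nonzero polynomial $P$ with $P\circ\Phi=CP$, where the denominator of $C$ divides a power of $\det(1-\varepsilon X')$.

The map $\Phi$ fixes the space of equilibria $E=\h$ or $E=e+\h$ pointwise. Put $s=\dim Y-r$. This is the number of positive roots $\alpha$ with $e_{-\alpha}\in H$.

\begin{theorem}\label{kahan}
\begin{enumerate}
\item[(a)] A rational first integral of $\Phi$ is regular at the generic point of $E$ and is determined by its restriction to $E$. So $\Phi$ has at most $r$ independent rational first integrals.
\item[(b)] Up to scalars, at most $s$ irreducible polynomials vanish on $E$ and divide some discrete Darboux polynomial.
\end{enumerate}
\end{theorem}

The proof uses Poincar\'e's formal linearization along $E$. Bounds on first integrals of maps in terms of resonances at a fixed point are known in general \cite{fgz}. The point here is that this discretization removes all resonances among the normal multipliers.

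\begin{proof}
At the equilibrium with diagonal part $\Lambda$, the matrix $X'$ acts on the normal space to $E$ triangularly, with eigenvalues $-\alpha(\Lambda)$. There the differential of $\Phi$ is $(1-\varepsilon X')^{-1}(1+\varepsilon X')$, so the normal multipliers are
\[
\lambda_\alpha=\frac{1-\varepsilon\alpha(\Lambda)}{1+\varepsilon\alpha(\Lambda)}\in\C(\h).
\]
The polynomials $1\pm\varepsilon\alpha$ are irreducible and pairwise non-proportional. Hence the monomials $\lambda^\kappa$, $\kappa\in\mathbb Z^s$, are pairwise distinct.

Let $\cO$ be the local ring of $Y$ along $E$. Let $\hat\cO$ be its completion, with maximal ideal $\m$, and let $\varphi=\Phi^*$. Then $\varphi$ is the identity on the residue field $\C(\h)$. On $\m^k/\m^{k+1}$ it is $\C(\h)$-linear and diagonalizable, with eigenvalues $\lambda^\kappa$, where $\kappa\geq0$ and $|\kappa|=k$.

It follows that $\varphi-1$ is bijective on $\m$. So the fixed elements of $\hat\cO$ form a field $\mathbb F$ that maps isomorphically onto $\C(\h)$. Regard $\lambda_\alpha$ as an element of $\mathbb F$. Then $\varphi-\lambda_\alpha$ is bijective on $\m^2$, so the eigenvectors in $\m/\m^2$ lift to $\m$. Thus
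\[
\hat\cO=\mathbb F[[y_\alpha]],\qquad\varphi(y_\alpha)=\lambda_\alpha y_\alpha .
\]
Distinct monomials in the $y_\alpha$ have distinct eigenvalues. So a $\varphi$-stable ideal contains every monomial occurring in any of its elements: this holds modulo each $\m^k$, and ideals are closed. In particular, if $P\neq0$ divides $\varphi(P)$ in $\cO$, then $P$ is a unit times a monomial in $\hat\cO$.

(a) Let $f=P_1/P_2$ be a nonzero first integral in lowest terms. From $\varphi(P_1)P_2=P_1\varphi(P_2)$ we see that $P_j$ divides $\varphi(P_j)$ in $\cO$. So $f=uy^\kappa$, with $u$ a unit and $\kappa\in\mathbb Z^s$. Invariance gives $\varphi(u)\lambda^\kappa=u$, and reduction modulo $\m$ gives $\kappa=0$. Hence every nonzero first integral is a unit of $\cO$. Restriction to $E$ therefore embeds the field of first integrals in $\C(\h)$.

(b) Each irreducible polynomial in question is a non-unit of $\hat\cO$ that divides a monomial. So it is divisible by some $y_\alpha$. Non-proportional irreducible polynomials remain coprime in $\hat\cO$, by flatness of completion. There are only $s$ elements $y_\alpha$, which gives the bound.
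\end{proof}

The flow has $s$ independent rational integrals by Corollary \ref{rat}, and $s>r$ for every lattice other than the tridiagonal one. Liouville integrability with respect to any Poisson structure on $Y$ requires at least $\frac12\dim Y=\frac12(r+s)$ independent integrals. So whenever $s>r$, the map $\Phi$ is not Liouville integrable with rational integrals, for any nonzero step and any Poisson structure. This covers both full lattices of every rank $r\geq2$.

Part (b) shows a similar loss of invariant hypersurfaces. For the full lattices on $\mathfrak{sl}_N$, $N\geq3$, the polynomials $(L^2)_{N,1}+\nu L_{N,1}$, $\nu\in\C$, are pairwise coprime Darboux polynomials of the flow that vanish on $E$. So the flow has infinitely many irreducible invariant hypersurfaces containing $E$, whereas $\Phi$ has at most $N(N-1)/2$.

\section{Conclusion}

For both Toda lattices, the search for Darboux polynomials is equivalent to a problem of classical invariant theory, namely the description of $\C[H]^{U_+}$. The only correction is the pair $\Delta_\pm$ in the symmetric lattice of type $C$.

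The classification also identifies numerical schemes that respect the Darboux invariants. A step of the form $L\mapsto\Ad_{b(L)}^{-1}L$ with $b(L)\in B_+$, such as a step of the QR or LU algorithm, multiplies every $F\in\cS_\mu$ by $b(L)^\mu$. It therefore preserves all rational first integrals. By Theorem \ref{kahan}, the Kahan-Hirota-Kimura map of a full lattice of rank at least two does not.

We have not found minimal generators of the Darboux algebra in general rank. For $\Phi$ we have obtained only upper bounds. The exact number of its rational integrals, and its invariant hypersurfaces that do not contain $E$, remain to be determined.

\end{document}
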